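\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\GSbal}{\mathrm{GS/bal}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Nearly}[1]{\textsc{Nearly} $#1$ \textsc{Election}}
\newcommand{\Search}{\textsc{Search}}
\newcommand{\ora}[1]{\overrightarrow{#1}}
\newcommand{\ola}[1]{\overleftarrow{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\hspace{0.4em}}

\title{Nearly Structured Elections via a Single Branching Rule}
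\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding whether $d$ swaps of adjacent candidates
can bring an election into a given domain. \citet{source} showed that it is
fixed-parameter tractable in $d$ whenever the domain is described by finitely
many forbidden subelections. We give a simpler proof of this theorem, with
the same running-time bound. Our algorithm has one branching rule and recurses
on ordinary instances of the problem. In addition, we improve the bound for
single-peaked elections from $\Oh^*(6^d)$ to $\Oh^*(5^d)$, and we give a short
NP-hardness proof for balanced group-separable elections that needs only four
voters.
\end{abstract}

\section{Introduction}

In an ordinal election every voter ranks the candidates, and many voting
problems become easier when these rankings share some structure, such as
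single-peakedness or group-separability. Since exact structure is rare, it is
natural to ask how many swaps of adjacent candidates it takes to create it.
This question is NP-hard for the single-peaked domain~\citep{elp} and for the
single-crossing one~\citep{lpe,source}, and \citet[Open Problem~5]{survey}
asked whether it admits FPT algorithms. For the variants where one deletes
voters or candidates, see the works of \citet{bcw} and \citet{el}.

\citet{source} gave a positive answer, with the total number $d$ of swaps as
the parameter. Their main theorem says that if a domain is characterized by
finitely many forbidden partial subelections, each specified by at most
$\sigma$ pairwise comparisons, then the problem is solvable in
$\Oh^*(\max(2,\sigma)^d)$ time. As in the graph modification algorithm of
\citet{cai}, they find a forbidden structure and branch on the comparison that
must be reversed. The obstacle is that reversing just one pair of nonadjacent
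candidates does not yield a ranking. So their algorithm replaces votes with
tournaments, records the inversions to which it has committed, and uses a
second branching rule to remove directed triangles. The analysis consists of
three claims about the elections that respect given commitments. We know of
no other proof.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\linewidth}{l|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X}
\toprule
Domain & \citet{source} & This paper\\
\midrule
Forbidden subelections
 & $\Oh^*(\max(2,\sigma)^d)$; two rules, on tournaments with committed inversions
 & $\Oh^*(\max(2,\sigma)^d)$; one rule, on elections [T\ref{thm:main}]\\
Single-peaked & $\Oh^*(6^d)$ & $\Oh^*(5^d)$ [C\ref{cor:sp}]\\
Balanced group-separable & NP-complete
 & NP-complete for $4$ voters [T\ref{thm:bal}]\\
\bottomrule
\end{tabularx}
\caption{Comparison with earlier work. The $\Oh^*$ notation omits polynomial
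factors.}
\label{tab:summary}
\end{table}

\paragraph{Contributions.}
We prove the main theorem of \citet{source} without tournaments, commitments,
or the second rule (Theorem~\ref{thm:main}). To reverse two candidates who are
$k$ positions apart, we guess which of the $k-1$ candidates between them move
up together with the lower one. Each of the $2^{k-1}$ guesses gives a ranking
and uses at least $k$ swaps, which pays for the guessing, and the right guess
wastes no swap. The whole proof is in Section~\ref{sec:main}. We also obtain
two further results, on which that proof does not depend (see
Table~\ref{tab:summary}):
\begin{enumerate}
\item For the single-peaked domain, a special case of our rule lowers the base
of the exponential from $6$ to $5$.
\item For the balanced group-separable domain, we replace the long hardness
proof of \citet{source} with a short reduction from Kemeny aggregation. It
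uses four voters, and so settles their question about a constant number of
voters.
\end{enumerate}

The operation that we apply to votes is well known. It is a stable form of the
partition step of Quicksort~\citep{hoare}, which \citet{acn} used in rank
aggregation. The rankings that it produces are the join-irreducible elements
of the weak order on permutations, and the last assertion of our
Lemma~\ref{lem:lift} is shown by \citet[Section~2]{reading} for two candidates
that are adjacent in the target ranking. Measuring progress by the distance to
an unknown solution is standard in local search~\citep{dantsin}. Our
contribution is to observe that this operation can be the entire branching
rule, at no cost in running time.

\section{Preliminaries}

We follow the terminology of \citet{source}.

\paragraph{Candidates, Votes, and Elections.}
An \emph{election} $E=(C,V)$ has a set $C$ of $m$ candidates and a set $V$ of
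$n$ voters. The \emph{vote} of voter $v$ is a linear order $\succ_v$ on $C$,
which we also denote by $v$ and list from best to worst. The position of
candidate $c$ in this list is $\pos_v(c)$. The \emph{gap} of a comparison
$a\succ_v b$ is $\pos_v(b)-\pos_v(a)$.

\paragraph{Preference Domains.}
We identify a domain (or a family of domains) $\D$ with the class of elections
that it allows. An election is \emph{single-peaked} ($\SP$) if its candidates
can be placed on a line so that every prefix of every vote is an interval. It
is \emph{balanced group-separable} ($\GSbal$) if its candidates can be
identified with the leaves of a perfect binary tree so that every vote is
\emph{consistent} with the tree, i.e., ranks the leaves below each node
consecutively.

\paragraph{Election Distance From a Domain.}
A pair of candidates is \emph{inverted} between two votes if these votes order
it differently. The \emph{swap distance} $\dist(u,v)$ is the number of such
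pairs; it equals the least number of adjacent swaps that turn $u$ into $v$.
For elections $E$ and $E'$ with the same candidates and voters, $\dist(E,E')$
is the sum of the distances between corresponding votes, and $\dist(E,\D)$ is
the minimum of $\dist(E,E')$ over all such $E'\in\D$ (or $\infty$, if there is
none).

\begin{center}
\begin{tabular}{ll}
\toprule
\multicolumn{2}{c}{\Nearly{\D}}\\
\midrule
\textbf{Given:} & An election $E$ and an integer $d\ge 0$, the \emph{budget}.\\
\textbf{Question:} & Does $\dist(E,\D)\le d$ hold?\\
\bottomrule
\end{tabular}
\end{center}

\noindent
The domain $\D$ is fixed and is not part of the input.

\section{Hardness for the Balanced Group-Separable Domain}
\label{sec:hardness}

\citet{source} proved that \Nearly{\GSbal} is NP-complete by a reduction from
a vertex coverage problem, with an unbounded number of voters. We start
instead from \textsc{Kemeny Aggregation}, as they did for the caterpillar
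domain. In this problem we are given votes $v_1,\dots,v_n$ and an integer $k$,
and we ask whether some vote $u$ satisfies $\sum_i\dist(v_i,u)\le k$. It is
NP-hard for $n=4$ (\citealp{dkns}; see also \citealp{bbd}).

We add long blocks of dummy candidates, each one leaf short of filling a
subtree. The blocks force all voters to rank these subtrees in the same order,
and the assignment of the original candidates to the free leaves is the
sought ranking $u$. The details are in Appendix~\ref{app:bal}.

\begin{theorem}\label{thm:bal}
\Nearly{\GSbal} remains NP-complete when there are only four voters.
\end{theorem}

\section{Algorithmic Results}

We now take the budget $d$ as the parameter. We first prove the general
theorem and then specialize the algorithm to single-peaked elections.

\subsection{Domains With Forbidden Subelections}
\label{sec:main}

A \emph{partial subelection} $(C^\star,V^\star)$ consists of a set $C^\star$
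of candidates and a collection $V^\star$ of partial orders on it, called
\emph{partial votes}. Each $p\in V^\star$ is given by its set $P_p$ of
covering pairs, and the \emph{size} of $(C^\star,V^\star)$ is $\sum_p|P_p|$.
An \emph{occurrence} of $(C^\star,V^\star)$ in an election $(C,V)$ is a pair
of injections $\pi\colon C^\star\to C$ and $\varphi\colon V^\star\to V$ such
that
\[
 \pi(a)\succ_{\varphi(p)}\pi(b)
 \qquad\text{for all $p\in V^\star$ and $(a,b)\in P_p$.}
\]
We refer to these relations as the \emph{comparisons} of the occurrence. A
family $\F$ of partial subelections \emph{characterizes} $\D$ if $\D$ consists
of the elections in which no member of $\F$ occurs.

\begin{theorem}[\citealp{source}]\label{thm:main}
Suppose that $\D$ is characterized by a finite family $\F$ whose members have
at most $\gamma$ candidates and size at most $\sigma$. Then there is an
algorithm for \Nearly{\D} with running time
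$\Oh\bigl(\max(2,\sigma)^d\cdot|\F|\cdot m^{\gamma+1}n\bigr)$.
\end{theorem}

Our algorithm changes votes only in the following way.

\begin{definition}
Let $a\succ_v b$. An \emph{$(a,b)$-lift} of $v$ is a vote obtained by taking
$b$ and any subset of the candidates between $a$ and $b$, and moving them
directly in front of $a$, keeping their relative order.
\end{definition}

For example, the $(a,b)$-lifts of $axyb$ are $baxy$, $xbay$, $ybax$, and
$xyba$.

\begin{lemma}\label{lem:lift}
Let $a\succ_v b$ have gap $k$. Then $v$ has $2^{k-1}$ $(a,b)$-lifts, each at
distance at least $k$ from $v$. For every vote $u$ with $b\succ_u a$, one of
these lifts, $w$, satisfies $\dist(v,u)=\dist(v,w)+\dist(w,u)$.
\end{lemma}

\begin{proof}
Each of the $k-1$ candidates between $a$ and $b$ either moves, and passes $a$,
or stays, and is passed by $b$. As $b$ also passes $a$, the first assertion
follows. Given $u$, move exactly those candidates of this segment that $u$
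ranks above $a$. Whenever $x$ passes $y$, we have $x\succ_u a\succeq_u y$. So
every pair inverted between $v$ and $w$ is ordered alike by $w$ and $u$, which
gives the equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The procedure $\Search(E,d)$ works as follows.
\begin{enumerate}
\item If $d<0$, reject. Otherwise, if no member of $\F$ occurs in $E$, accept.
\item Fix one occurrence. For each of its comparisons $a\succ_v b$ with gap at
most $d$, and for each $(a,b)$-lift $w$ of $v$, call
$\Search(E',\,d-\dist(v,w))$, where $E'$ is $E$ with the vote of this voter
changed to $w$. Accept if and only if one of these calls accepts.
\end{enumerate}

\step{Correctness.}
We show by induction on $d$ that the procedure accepts exactly if
$\dist(E,\D)\le d$. This is clear if it stops in step~1. If a call in step~2
accepts, then $\dist(E,\D)\le\dist(v,w)+\dist(E',\D)\le d$. Conversely, let
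$\hat E\in\D$ satisfy $\dist(E,\hat E)\le d$. Some comparison $a\succ_v b$ of
the fixed occurrence fails in $\hat E$. Let $u$ be the vote of this voter in
$\hat E$, and let $w$ be the lift that Lemma~\ref{lem:lift} gives for $u$. The
gap is at most $\dist(v,w)\le\dist(v,u)\le d$, so step~2 tries $w$. That call
accepts, because $\dist(E',\hat E)=\dist(E,\hat E)-\dist(v,w)\le d-\dist(v,w)$.

\step{Running time.}
Let $c=\max(2,\sigma)$ and $s_d=1+c+\dots+c^d<2c^d$. We claim that, for
$d\ge0$, a search with budget at most $d$ consists of at most $s_d$ calls. For
$d=0$ there is no recursion. For $d\ge1$, by Lemma~\ref{lem:lift} and
induction, a comparison with gap $k\le d$ leads to at most
\[
 2^{k-1}s_{d-k}\;\le\; c^{k-1}+\dots+c^{d-1}\;\le\; s_{d-1}
\]
calls, so the total is at most $1+\sigma s_{d-1}\le s_d$.

Setting up a call, including a table of all positions, takes $\Oh(mn)$ time.
To find an occurrence, we try each member of $\F$ and each of the at most
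$m^\gamma$ injections $\pi$. Then $\varphi$ is a matching of a constant number
of partial votes to voters who satisfy them, and augmenting paths find one, if
it exists, in $\Oh(n)$ time.\footnote{The hidden constant is $\Oh(\sigma^2)$.
At most $\sigma$ partial votes are nonempty, and the empty ones only require
$n\ge|V^\star|$.} Thus each call takes $\Oh(mn+|\F|\cdot m^\gamma n)$ time,
and the bound follows.
\end{proof}

\subsection{The Single-Peaked Domain}

For single-peaked elections, Theorem~\ref{thm:main} applies with $\sigma=6$.
We can do better by treating comparisons that share a candidate together. For
this we move a single, nearest candidate and charge the length of the move to
the budget, as \citet{source} do for their stratification and separation
domains.

\begin{corollary}\label{cor:sp}
There is an $\Oh(5^d\cdot m^4n)$-time algorithm for \Nearly{\SP}.
\end{corollary}

\begin{proof}
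Say that $u$ \emph{demotes} $a$ relative to $v$ if $a\succ_v b$ and
$b\succ_u a$ for some $b$. If we take the first such $b$ in $v$, then the lift
$w$ constructed in Lemma~\ref{lem:lift} moves only $b$. So, knowing only that
$a$ is demoted, it suffices to try one lift at each distance $1,\dots,d$
from~$v$. By reversing all orders, we get the same for \emph{promoting} a
candidate.

\citet{bh} showed that an election is single-peaked if and only if it has
neither
\begin{itemize}
\item three votes with $\{b,c\}\succ a$, $\{a,c\}\succ b$, and
$\{a,b\}\succ c$, respectively, nor
\item two votes with $\{a,e\}\succ b\succ c$ and $\{c,e\}\succ b\succ a$,
respectively,
\end{itemize}
where different letters denote different candidates. To destroy an occurrence
of the first kind, one of its three votes must promote the candidate that it
ranks lowest among $a,b,c$. For the second kind, one of its two votes must
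promote or demote $b$. In step~2 of \Search{} we branch over these at most
four options and over the distance. The correctness proof is unchanged. The
number of calls satisfies $t_d\le 1+4(t_0+\dots+t_{d-1})$, so $t_d\le5^d$, and
each call takes $\Oh(m^4n)$ time.
\end{proof}

\section{Conclusions}

A single branching rule suffices to compute the swap distance to any domain
with finitely many forbidden subelections, within the time bound of
\citet{source}. It would be interesting to know for which domains, besides the
single-peaked one, it leads to smaller bases. We have also shown hardness for
$\GSbal$ with four voters. Since \textsc{Kemeny Aggregation} is now known to
be hard for three voters~\citep{peters,madarasi}, one may ask if three suffice
here too. Our reduction relies on the tree being perfect, and we do not
determine whether the problem is NP-hard for general group-separable
elections.

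\appendix

\section{Proof of Theorem~\ref{thm:bal}}
\label{app:bal}

The problem is in NP, as we can guess the tree and the modified votes. For
hardness, take an instance of \textsc{Kemeny Aggregation} with votes
$v_1,\dots,v_4$ over a set $C$ of $m$ \emph{real} candidates, and with bound
$k$. We may assume that $m\ge2$ is a power of two, since appending the same
list of new candidates to all votes does not change the optimum. We may also
assume that $0\le k\le2m^2$, as otherwise the instance is trivial.

\step{Construction.}
Let $q=16m^2$. We add $m$ ordered blocks $B_1,\dots,B_m$, each consisting of
$q-1$ \emph{dummies}, so the total number $mq$ of candidates is a power of
two. Writing $\ora{B_j}$ for a block in its order and $\ola{B_j}$ for its
reverse, we form the votes
\begin{align*}
 x_1&\colon\ v_1,\ \ora{B_1},\dots,\ora{B_m}; &
 x_2&\colon\ \ora{B_1},\dots,\ora{B_m},\ v_2;\\
 x_3&\colon\ v_3,\ \ola{B_1},\dots,\ola{B_m}; &
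 x_4&\colon\ \ola{B_1},\dots,\ola{B_m},\ v_4.
\end{align*}
There are $N=m^2(q-1)$ \emph{mixed} pairs, consisting of a real candidate and
a dummy. The budget is $d=k+2(N-m)$. In a perfect binary tree with $mq$
leaves, we refer to the $m$ subtrees with $q$ leaves as \emph{slots}. By an
inversion in a vote $y_i$ we mean a pair inverted between $x_i$ and $y_i$.

\step{Direction ``$\Rightarrow$''.}
Let $u=(c_1,\dots,c_m)$ satisfy $\sum_i\dist(v_i,u)\le k$. Label the leaves
from left to right according to
\[
 y_1\colon\ c_1,\ora{B_1},\dots,c_m,\ora{B_m},
\]
and obtain $y_4$ from $y_1$ by reversing each slot. Obtain $y_2$ from $y_1$,
and $y_3$ from $y_4$, by swapping each $c_j$ with its sibling leaf. These four
votes are consistent with the tree, order $C$ as $u$ does, and invert no two
dummies. The $m$ mixed pairs of siblings are never inverted. Every other mixed
pair is inverted in exactly one of $y_1,y_2$ and in exactly one of $y_3,y_4$.
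So the total cost is at most $k+2(N-m)=d$.

\step{Direction ``$\Leftarrow$''.}
Let $y_1,\dots,y_4$ be consistent with a common perfect binary tree, and let
$\sum_i\dist(x_i,y_i)\le d$. Over all four votes, let $\alpha$ count the
inversions of two real candidates, and let $\beta$ count those of two dummies.
Consider the $2N$ triples $(i,c,b)$ where $i\in\{1,3\}$, $c$ is real, and $b$
is a dummy. Call such a triple a \emph{saving} if $c\succ_{y_i}b$ and
$b\succ_{y_{i+1}}c$, and let $s$ be the number of savings. Every other triple
gives an inversion in $y_i$ or $y_{i+1}$, so $\alpha+\beta+2N-s\le d$. That
is,
\begin{equation}\label{eq:budget}
 \alpha+\beta+2m\le k+s.
\end{equation}

We assign each pair of candidates to its lowest common ancestor. Fix
$i\in\{1,3\}$ and a node that receives a saving $(i,c,b)$, and let $L\ni c$
and $R\ni b$ be the leaf sets of its two children. Then $y_i$ ranks $L$ above
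$R$, and $y_{i+1}$ ranks $R$ above $L$. So this node receives
$|L\cap C|\cdot|R\setminus C|$ savings with index $i$. Since $x_i$ and
$x_{i+1}$ order the dummies alike, it also receives
$|L\setminus C|\cdot|R\setminus C|$ inversions of two dummies from $y_i$ and
$y_{i+1}$. Hence, if $L$ contains a dummy, then the ratio of these savings to
these inversions is
\begin{equation}\label{eq:ratio}
 |L\cap C|\,/\,|L\setminus C|.
\end{equation}

\step{Few dummies are inverted.}
If $|L|\ge4m$, then the ratio~\eqref{eq:ratio} is at most $1/3$. Otherwise
$|L|\le2m$, so $b$ lies in the subtree with $4m$ leaves that contains $c$;
there are at most $2\cdot m\cdot4m$ such triples $(i,c,b)$. Thus
$s\le\beta/3+8m^2$. With~\eqref{eq:budget} and $k\le2m^2$, this gives
$\beta\le15m^2<q-2$.

\step{Each slot holds one block.}
Suppose that a slot contains dummies $b\in B_j$ and $b'\in B_{j'}$ with
$j\ne j'$. At least $2(q-1)-q=q-2$ members of $B_j\cup B_{j'}$ lie outside
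this slot. Each of them is between $b$ and $b'$ in $x_1$ or in $x_3$, but in
neither $y_1$ nor $y_3$, so it is inverted with $b$ or with $b'$. This
contradicts $\beta<q-2$. Therefore each slot has at most $q-1$ dummies and at
least one real candidate. As there are $m$ slots and $m$ real candidates, each
slot consists of one real candidate and one whole block. Every $y_i$ ranks the
slots in the order $B_1,\dots,B_m$ of their blocks, since otherwise
$\beta\ge(q-1)^2$. So all four votes induce the same ranking $u$ of $C$, and
$\alpha=\sum_i\dist(v_i,u)$.

\step{The cost of $u$.}
Each set $L$ is contained in a slot or is a union of slots, so the
ratio~\eqref{eq:ratio} is at most $1$ whenever $|L|\ge2$. If $|L|=1$, then $b$
is the sibling of $c$, which accounts for at most $2m$ savings. Thus
$s\le\beta+2m$, and~\eqref{eq:budget} gives
$\sum_i\dist(v_i,u)=\alpha\le k$.\qed

\end{document}
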